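\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\hhat}{{\hat h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\Ccal}{{\mathcal C}}

\begin{document}

\title[Sharp Lower Bounds for Canonical Heights]
{Sharp Lower Bounds for Canonical Heights of Monomial Maps and of
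Equivariant Self-Maps of Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P30; Secondary: 11G50, 14L10, 37P55}
\keywords{canonical height, monomial map, Lehmer problem, semiabelian variety}

\begin{abstract}
Silverman proved that the canonical height~$\hhat_\f$ of a monomial
map~$\f$ with dynamical degree greater than~$1$ is positive on Zariski
dense orbits, and he asked whether it is bounded below there by a
negative power of the Weil height~$h$. We show that it is, for points of
bounded degree, and we find the best exponent for every map. More
precisely, we determine the least value of~$\hhat_\f(P)$ among the
$K$-rational points with dense orbit and $h(P)\le H$, up to a factor
independent of both~$H$ and the number field~$K$. We then prove
Silverman's positivity conjecture, with a lower bound of the same shape,
for equivariant self-maps of homogeneous spaces of arbitrary connected
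algebraic groups. These include all dominant self-morphisms of semiabelian
varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a dominant rational map $\f:\PP^N\dashrightarrow\PP^N$
over~$\Qbar$ whose dynamical degree $\delta_\f=\lim(\deg\f^n)^{1/n}$
exceeds~$1$. Let~$\ell_\f$ be the infimum of the numbers $\ell\ge0$ such
that $\deg\f^n=O(n^\ell\delta_\f^n)$, and let~$h$ be the absolute
logarithmic Weil height. To each point~$P$ whose orbit is well defined,
Silverman~\cite{Sil} attaches the \emph{canonical height}
\begin{equation}
  \label{eqn:defhhat}
  \hhat_\f(P)=\limsup_{n\to\infty}
  \frac{h\bigl(\f^n(P)\bigr)}{n^{\ell_\f}\delta_\f^n}.
\end{equation}

\begin{conjecture}
\label{conj:positive}
\textup{(Silverman \cite[Conjecture~3]{Sil})}
If the orbit of~$P$ is Zariski dense, then $\hhat_\f(P)>0$.
\end{conjecture}

The main theorem of~\cite{Sil} concerns the \emph{monomial map}
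\[
  \f_A:\GG_m^N\longrightarrow\GG_m^N,\qquad
  \f_A(x_1,\ldots,x_N)=\Bigl(\prod_j x_j^{a_{1j}},\ldots,
  \prod_j x_j^{a_{Nj}}\Bigr),
\]
given by a nonsingular integer matrix $A=(a_{ij})$. It places the points
of canonical height zero in the divisible hull of a proper algebraic
subgroup, and it implies Conjecture~\ref{conj:positive} for~$\f_A$. The
proof depends on Baker's theorem and gives no lower bound. Silverman
asks~\cite[Remark~30]{Sil} whether dense orbits satisfy a Lehmer-type
inequality
\[
  \hhat_{\f_A}(P)\ge c\,h(P)^{-k},
\]
with~$c$ and~$k$ depending only on~$A$, and whether~$k$ can even be made
to depend only on~$N$.

The constant~$c$ has to involve the field of definition of~$P$, since
extracting $n$th roots of the coordinates divides both heights by~$n$.
With this proviso we answer both questions affirmatively, and we prove
matching upper bounds. Here is a special case of our main result,
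Theorem~\ref{thm:main}. Throughout the paper, $F\ll G$ means that
$F\le CG$ for a constant~$C$, and $F\asymp G$ means $F\ll G\ll F$. No
additive constants are allowed.

\begin{theorem}
\label{thm:intro}
Let~$\f=\f_A$ be a monomial map of~$\GG_m^N$ with $\delta_\f>1$. The
constants below are effective and depend only on~$A$.
\begin{itemize}
\item[(a)]
If $P\in\GG_m^N(\Qbar)$ has degree~$D$ and $\hhat_\f(P)\ne0$, in
particular if its orbit is Zariski dense, then
\[
  \hhat_\f(P)\gg \frac{1}{D^N(\log 3D)^{3N}\,h(P)^{N-1}}.
\]
\item[(b)]
Suppose that the characteristic polynomial of~$A$ is irreducible and has
exactly~$r$ roots of modulus~$\delta_\f$. Let~$K$ be a number field,
let~$\eta$ be the least positive height of an element of~$K$, and let
$H\ge C(A)\eta$. Then the least positive value of~$\hhat_\f$ on
$\{P\in\GG_m^N(K):h(P)\le H\}$ is
\[
  \asymp\ \eta^{N/r}H^{1-N/r}.
\]
\end{itemize}
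\end{theorem}

Theorem~\ref{thm:main} gives the order of magnitude for an arbitrary
matrix, both for the least positive value and for the least value on dense
orbits. These two quantities differ in general. The second is governed by
the higher successive minima of the height on~$K^*$.

The proof makes no use of linear forms in logarithms. If~$\hhat_\f(P)$ were
too small, Minkowski's convex body theorem would supply an integer
polynomial in~$\f$ that sends~$P$ to a nontorsion point of impossibly small
height. The same convex body, stretched in the opposite direction,
produces the points that show the bound to be sharp.

Our second result carries the theorem of~\cite{Sil}, together with the
lower bound, from tori to all algebraic groups. The full statement is
Theorem~\ref{thm:homog}.

\begin{theorem}
\label{thm:introhomog}
Let $X\subset\PP^M$ be a homogeneous space of a connected algebraic
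group~$G$ over~$\Qbar$. Let $\f:X\to X$ be a morphism satisfying
$\f(gx)=\theta(g)\f(x)$ for a surjective endomorphism~$\theta$ of~$G$, and
assume that $\delta_\f>1$. Then $\deg\f^n\asymp n^\ell\delta_\f^n$ for an
integer~$\ell$, and there is a constant~$c$ such that every point~$P$ of
degree~$D$ with Zariski dense orbit satisfies
\[
  \hhat_\f(P)\gg D^{-c}\bigl(1+h(P)\bigr)^{1-\dim X}.
\]
\end{theorem}

Conjecture~\ref{conj:positive} follows for all generically finite quotients
and covers of such maps (Corollary~\ref{cor:quotients}). We do not prove
the conjecture for arbitrary rational maps. The quantitative form obtained
here is false in that generality, already for polynomial maps of the plane;
see Example~\ref{ex:reset}.

\section{Relation to earlier work}

\subsection{Lower bounds for monomial maps}
The closest earlier result is due to Mello~\cite{Mello}. He used an
effective form of Baker's theorem to bound~$\hhat_{\f_A}$ from below on
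dense orbits when~$A$ has real eigenvalues, and in some other cases under
extra hypotheses. His bound is at least doubly exponentially small
in~$h(P)$. In the other direction, Lin and Wang~\cite{LW} used Diophantine
approximation to find monomial maps having rational points of arbitrarily
small positive canonical height. Our upper bounds are a sharp form of their
construction.

\subsection{Algebraic groups}
For endomorphisms of abelian varieties, the zeros of canonical heights were
studied by Kawaguchi and Silverman~\cite{KS} and by Shibata~\cite{Shibata}.
The equality $\lim h(\f^n(P))^{1/n}=\delta_\f$ on dense orbits was proved
by Matsuzawa and Sano~\cite{MS} for self-morphisms of semiabelian
varieties, and by Matsuzawa~\cite{Mat} for endomorphisms of linear
algebraic groups. That equality does not detect subexponential factors, so
it does not give Conjecture~\ref{conj:positive}. We borrow from~\cite{MS}
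the idea of cutting up the group according to the factors of a minimal
polynomial, and the value of~$\delta_\f$ on a semiabelian variety is
computed there. Upper bounds for the growth of heights under arbitrary
rational maps are given by Hu and Song~\cite{HS}.

\subsection{Heights as norms}
The interpretation of the Weil height as an $L^1$-norm is developed by
Allcock and Vaaler~\cite{AV}. Our use of Minkowski's theorem is a
quantitative relative of Cassels's proof that the N\'eron--Tate height
stays positive definite after tensoring with~$\mathbb{R}$;
see~\cite[\S VIII.9]{AEC}. The density criterion in Lemma~\ref{lem:dense}
is a standard consequence of the Mordell--Lang theorem for tori;
compare~\cite{GS}.

\section{Points of small canonical height for monomial maps}
\label{sec:statement}

\begin{definition}
Let $\mu\in\ZZ[T]$ be monic and nonconstant, with $\mu(0)\ne0$. We
write~$\rho(\mu)$ for the largest modulus of a root of~$\mu$,
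and~$\ell(\mu)+1$ for the largest multiplicity of a root of that modulus. A
monic irreducible factor~$f$ of~$\mu$ is \emph{maximal} if
$\rho(f)=\rho(\mu)$ and~$f$ has multiplicity $\ell(\mu)+1$. For
irreducible~$f$, the roots of modulus~$\rho(f)$ are called \emph{dominant},
and we put
\[
  \kappa(f)=\frac{\deg f}{\#\{\text{dominant roots of $f$}\}}-1.
\]
\end{definition}

Fix a nonsingular $N$-by-$N$ integer matrix~$A$ with minimal
polynomial~$\mu$. Put $\f=\f_A$, $\rho=\rho(\mu)$ and $\ell=\ell(\mu)$, and
assume that $\rho>1$. By a theorem of Lin and of Jonsson and Wulcan
(see~\cite[Theorem~24]{Sil}) we have $\deg\f^n\asymp n^\ell\rho^n$, so
$\delta_\f=\rho$ and $\ell_\f=\ell$. We let
\[
  \kappa^-=\min_f\kappa(f),\qquad \kappa^+=\max_f\kappa(f),
\]
where~$f$ runs over the maximal factors of~$\mu$. Thus
$0\le\kappa^-\le\kappa^+\le N-1$.

\begin{definition}
Two eigenvalues of~$A$ are \emph{associates} if their ratio is a root of
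unity. For a maximal factor~$f$, let~$m(f)$ be the number of Jordan blocks
of~$A$ of size~$\ell+1$ whose eigenvalue is an associate of a given root
of~$f$. By Galois theory, the choice of root is immaterial. Let~$m(A)$ be
the largest number of Jordan blocks, of any sizes, whose eigenvalues are
all associates. Thus $1\le m(f)\le m(A)$.
\end{definition}

\begin{definition}
The \emph{successive minima} of a number field~$K$ are
\[
  \eta_j(K)=\min\max\bigl\{h(\alpha_1),\ldots,h(\alpha_j)\bigr\},
\]
the minimum being over all multiplicatively independent
$\alpha_1,\ldots,\alpha_j\in K^*$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let~$K$ be a number field, and write $\eta_j=\eta_j(K)$. The constant~$C$
and all implied constants below are effective and depend only on~$A$.
\begin{itemize}
\item[(a)]
A point $P\in\GG_m^N(K)$ has $\hhat_\f(P)=0$ if and only if
$\f_{(\mu/f)(A)}(P)$ is torsion for every maximal factor~$f$.
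\item[(b)]
Every $P\in\GG_m^N(K)$ with $h(P)\le H$ and $\hhat_\f(P)>0$ satisfies
\[
  \hhat_\f(P)\gg \eta_1\left(\frac{\eta_1}{H}\right)^{\kappa^+}.
\]
If $H\ge C\eta_1$, then some such point satisfies the reverse inequality.
If $H<\eta_1$, there are no such points.
\item[(c)]
Assume that no eigenvalue of~$A$ is a root of unity. Every
$P\in\GG_m^N(K)$ with $h(P)\le H$ and Zariski dense orbit satisfies
\[
  \hhat_\f(P)\gg \max_{f\ \mathrm{maximal}}\
  \eta_{m(f)}\left(\frac{\eta_{m(f)}}{H}\right)^{\kappa(f)}.
\]
If $H\ge C\eta_{m(A)}$, then some such point satisfies the reverse
inequality. If $H<\eta_{m(A)}$, there are no such points.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:rootsofunity}
The assumption in~(c) loses nothing. If an eigenvalue is a root of unity,
then an iterate of~$\f$ fixes a nonconstant monomial, and no orbit is dense.
Part~(a) is~\cite[Theorem~27]{Sil} with the inclusion made into an explicit
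equality, which can also be extracted from the proof given there. The new
content is in~(b) and~(c).
\end{remark}

Known bounds for the successive minima turn the theorem into a statement
about the degree of~$P$. Let~$m^-$ be the largest value of~$m(f)$ among the
maximal factors with $\kappa(f)=\kappa^-$.

\begin{corollary}
\label{cor:degree}
Let $P\in\GG_m^N(\Qbar)$ have degree~$D$.
\begin{itemize}
\item[(a)]
If $\hhat_\f(P)>0$, then
\[
  \hhat_\f(P)\,h(P)^{\kappa^+}\gg
  \bigl(D(\log 3D)^3\bigr)^{-(1+\kappa^+)}.
\]
\item[(b)]
If the orbit of~$P$ is Zariski dense, then for a constant~$c(N)$,
\[
  \hhat_\f(P)\,h(P)^{\kappa^-}\gg D^{-(1+\kappa^-)/m^-}(\log 3D)^{-c(N)}.
\]
\item[(c)]
For every~$A$, these estimates are optimal in the following sense, provided
in case~\textup{(b)} that dense orbits exist. The exponent of~$h(P)$ cannot
be replaced by a smaller nonnegative number, and the exponent of~$D$ cannot
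be increased.
\item[(d)]
For any one matrix~$A$, the estimate~\textup{(a)} without its logarithmic
factor is equivalent to Lehmer's conjecture.
\end{itemize}
\end{corollary}

\begin{example}
Let $N\ge2$ and let~$A$ be the companion matrix of $T^N-2T-2$. This
polynomial is irreducible by Eisenstein's criterion, and it has a single
dominant root by the Perron--Frobenius theorem. Hence
$\kappa^-=\kappa^+=N-1$. So the least exponent in Silverman's question that
works for all monomial maps in dimension~$N$ is exactly $k=N-1$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

The following lemma drives both the lower and the upper bounds.

\begin{lemma}
\label{lem:minkowski}
Let $f\in\ZZ[T]$ be monic and irreducible with $f(0)\ne0$. There is a
constant~$C_f$ such that for every $t>0$, some nonzero $g\in\ZZ[T]$ with
$\deg g<\deg f$ satisfies
\[
  |g(\lambda)|\le
  \begin{cases}
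    C_f\,t^{-\kappa(f)}&\text{at the dominant roots $\lambda$ of $f$,}\\
    t&\text{at the other roots $\lambda$ of $f$.}
  \end{cases}
\]
If $t\ge1$, the coefficients of~$g$ are $O_f(t)$.
\end{lemma}
\begin{proof}
Let $d=\deg f$ and let~$r$ be the number of dominant roots. The
inequalities define a symmetric convex body in the space of real
polynomials of degree less than~$d$. The roots of~$f$ are distinct, and
complex conjugate roots are given the same bound. So the volume of the body
is a positive constant, depending on~$f$, times the product of the~$d$
bounds. This product is $C_f^rt^{-r\kappa(f)+d-r}=C_f^r$, which is
independent of~$t$. Minkowski's theorem therefore applies once~$C_f$ is
large enough. The last assertion follows by Lagrange interpolation.
\end{proof}

We shall need to treat several factors at once. Let~$\mathcal F$ be a set
of monic irreducible factors of a monic polynomial~$\mu\in\ZZ[T]$. For
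$f\in\mathcal F$, let~$w_f$ be the quotient of~$\mu$ by the highest power
of~$f$ that divides it, and let $g_f\in\ZZ[T]$ be nonzero of degree less
than~$\deg f$. Put
\begin{equation}
  \label{eqn:glue}
  g=\prod_{f\in\mathcal F}f+\sum_{f\in\mathcal F}g_fw_f.
\end{equation}
At a root~$\lambda$ of $f\in\mathcal F$ we have
$g(\lambda)=g_f(\lambda)w_f(\lambda)\ne0$. At any other root of~$\mu$, the
sum vanishes and the product does not. Hence~$g$ is prime to~$\mu$.

We state the central estimate for an abstract operator, since it will be
applied to abelian varieties as well as to tori.

\begin{proposition}
\label{prop:operator}
Let $\mu\in\ZZ[T]$ be monic and nonconstant with $\mu(0)\ne0$, and put
$\rho=\rho(\mu)$ and $\ell=\ell(\mu)$. Let~$\psi$ be a linear operator on a
complex seminormed space, with $\mu(\psi)=0$ and $\|\psi x\|\le b\|x\|$ for
all~$x$. For each root~$\lambda$ of~$\mu$ let
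\[
  E_\lambda=\Bigl(\frac{\mu}{T-\lambda}\Bigr)(\psi),
  \qquad\text{and put}\qquad
  \nu(x)=\max_{\lambda\in\Lambda}\|E_\lambda x\|,
\]
where~$\Lambda$ is the set of dominant roots of the maximal factors
of~$\mu$. The following hold with effective constants depending only
on~$\mu$ and~$b$.
\begin{itemize}
\item[(a)]
We have $\|\psi^nx\|\ll n^\ell\rho^n\|x\|$ for $n\ge1$, and
\[
  \nu(x)\ll\liminf_{n\to\infty}\frac{\|\psi^nx\|}{n^\ell\rho^n}
  \le\limsup_{n\to\infty}\frac{\|\psi^nx\|}{n^\ell\rho^n}\ll\nu(x).
\]
\item[(b)]
Let~$f$ be a maximal factor and let $\eta>0$. Suppose that
$\|(g\mu/f)(\psi)x\|\ge\eta$ for every nonzero $g\in\ZZ[T]$ with
$\deg g<\deg f$. Then
\[
  \nu(x)\,\|x\|^{\kappa(f)}\gg\eta^{1+\kappa(f)}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let~$e_\lambda$ be the multiplicity of~$\lambda$ in~$\mu$, and
let~$\Pi_\lambda$ be the value at~$\psi$ of the idempotent of $\CC[T]/(\mu)$
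that belongs to~$\lambda$. Then
\[
  \psi^n=\sum_\lambda\sum_{j<e_\lambda}
  \binom nj\lambda^{n-j}(\psi-\lambda)^j\Pi_\lambda .
\]
The operators on the right are fixed polynomials in~$\psi$, so they are
bounded. This gives the first estimate. The scalar coefficients are
$o(n^\ell\rho^n)$ unless $\lambda\in\Lambda$ and $j=\ell$, and in that case
$(\psi-\lambda)^\ell\Pi_\lambda$ is a nonzero multiple of~$E_\lambda$.
Hence there are constants $c_\lambda\ne0$ such that
\[
  \frac{\psi^nx}{n^\ell\rho^n}
  =\sum_{\lambda\in\Lambda}c_\lambda
  \Bigl(\frac\lambda\rho\Bigr)^nE_\lambda x+o(1).
\]
The sum has seminorm $\ll\nu(x)$. It also has seminorm $\gg\nu(x)$, because
the bounded operator~$\Pi_\lambda$ picks out its $\lambda$-term.

(b) Taking $g=1$ shows that $\|x\|>0$. For $\deg g<\deg f$, the partial
fraction expansion of~$g/f$ gives
\[
  (g\mu/f)(\psi)=\sum_{f(\lambda)=0}\frac{g(\lambda)}{f'(\lambda)}E_\lambda.
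\]
We have $\|E_\lambda x\|\le\nu(x)$ if~$\lambda$ is a dominant root of~$f$,
and $\|E_\lambda x\|\ll\|x\|$ for every root. Choosing~$g$ by
Lemma~\ref{lem:minkowski}, we obtain
\[
  \eta\le C_1\bigl(t^{-\kappa(f)}\nu(x)+t\|x\|\bigr)
  \qquad\text{for all $t>0$.}
\]
Now take $t=\eta/(2C_1\|x\|)$.
\end{proof}

We record two properties of the operators~$E_\lambda$. If $f(\lambda)=0$,
then~$E_\lambda$ is a multiple of $(\mu/f)(\psi)$ in~$\CC[\psi]$. Also
$(\psi-\lambda)E_\lambda=0$, so
\begin{equation}
  \label{eqn:Eg}
  E_\lambda\,g(\psi)=g(\lambda)E_\lambda\qquad\text{for all $g\in\CC[T]$.}
\end{equation}

We return to the monomial map $\f=\f_A$. For $\bfe\in\ZZ^N$ and
$P=(x_1,\ldots,x_N)$, write $P^\bfe=\prod x_j^{e_j}$. Let
$V(P)\subset\QQ^N$ be the orthogonal complement of
\[
  \{\bfe\in\ZZ^N:\text{$P^\bfe$ is a root of unity}\}.
\]
Then $V(\f_M(P))=M\,V(P)$ for every integer matrix~$M$, and $\dim V(P)$ is
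the rank of the group generated by the coordinates of~$P$. Since
$h(P)\ge\max h(x_j)$, it follows for $P\in\GG_m^N(K)$ that
\begin{equation}
  \label{eqn:rank}
  \dim V(P)\ge j\quad\Longrightarrow\quad h(P)\ge\eta_j(K).
\end{equation}

\begin{lemma}
\label{lem:dense}
Assume that no eigenvalue of~$A$ is a root of unity, and that distinct
eigenvalues are never associates. Then the orbit of~$P$ is Zariski dense if
and only if $\QQ[A]\,V(P)=\QQ^N$.
\end{lemma}
\begin{proof}
Suppose that a nonzero $\bfe\in\ZZ^N$ is orthogonal to $\QQ[A]V(P)$. Then
each $\f^n(P)^\bfe$ is one of the finitely many roots of unity in~$\QQ(P)$,
so the orbit is not dense.

For the converse we use Laurent's theorem~\cite{Laurent}: the Zariski
closure of a subset of a finitely generated subgroup of $\GG_m^N(\CC)$ is a
finite union of cosets of subtori. This applies to the closure~$Z$ of the
orbit. The map~$\f$ is finite, so the sets~$\f^n(Z)$ are closed. They
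decrease, so for some~$n$ the map~$\f$ sends~$\f^n(Z)$ onto itself and
permutes its components. Put $y=\f^n(P)$, and let~$y\TT$ be a component
containing~$y$, where~$\TT$ is a subtorus. Choose $k\ge1$ with
$\f^k(y\TT)=y\TT$. Then $\f^k(\TT)=\TT$ and $\f^k(y)/y\in\TT$. So the
span~$W\subset\QQ^N$ of the cocharacters of~$\TT$ satisfies
\[
  A^kW=W\qquad\text{and}\qquad (A^k-1)A^nV(P)\subset W.
\]
Distinct eigenvalues of~$A$ have distinct $k$th powers, so the minimal
polynomials of~$A$ and~$A^k$ have the same degree. Hence
$\QQ[A^k]=\QQ[A]$, and~$W$ is a $\QQ[A]$-module. As $(A^k-1)A^n$ is a unit
of~$\QQ[A]$, we get $\QQ[A]V(P)\subset W$. If $\QQ[A]V(P)=\QQ^N$, it follows
that $\TT=\GG_m^N$, and the orbit is dense.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Normalize the absolute values of~$K$ so that the product formula holds and
$h(\alpha)=\sum_v\log^+|\alpha|_v$. Give $\bigoplus_v\CC^N$ the norm that
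sums the moduli of all coordinates, and let~$\psi$ act as~$A$ on each
summand. The operator norm of~$\psi$ does not depend on~$K$. For
$P=(x_1,\ldots,x_N)\in\GG_m^N(K)$, put $L(P)=(\log|x_j|_v)_{v,j}$. Then
$L(\f_{g(A)}(P))=g(\psi)L(P)$ for $g\in\ZZ[T]$, and~$L$ vanishes exactly on
the torsion points. The product formula gives $\|L(P)\|=2\sum h(x_j)$, so
\[
  2h(P)\le\|L(P)\|\le 2Nh(P).
\]
Proposition~\ref{prop:operator}(a) now shows that
\begin{equation}
  \label{eqn:hhatnu}
  \hhat_\f(P)\asymp\nu\bigl(L(P)\bigr)
  \asymp\liminf_{n\to\infty}\frac{h(\f^n(P))}{n^\ell\rho^n}.
\end{equation}

We also fix a rational canonical decomposition
\begin{equation}
  \label{eqn:rcf}
  \QQ^N=\QQ[A]\bfv_1\oplus\cdots\oplus\QQ[A]\bfv_m,\qquad \bfv_j\in\ZZ^N,
\end{equation}
in which the monic annihilators~$\mu_j$ of the nonzero vectors~$\bfv_j$
satisfy $\mu_1=\mu$ and $\mu_{j+1}\mid\mu_j$. For $\alpha\in K^*$ and
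$\bfw\in\ZZ^N$, write $\alpha^\bfw=(\alpha^{w_1},\ldots,\alpha^{w_N})$. For
every $u\in\CC[T]$ we have
\begin{equation}
  \label{eqn:tensor}
  \|u(\psi)L(\alpha^\bfw)\|=2h(\alpha)\,|u(A)\bfw|_1 .
\end{equation}

\emph{Part \textup{(a)} and the lower bound in \textup{(b)}.}
Put $Q_f=\f_{(\mu/f)(A)}(P)$. If~$Q_f$ is torsion for every maximal~$f$,
then $E_\lambda L(P)=0$ for all $\lambda\in\Lambda$, so $\hhat_\f(P)=0$.

Suppose instead that some~$Q_f$ is not torsion. Let $g\in\ZZ[T]$ be nonzero
of degree less than~$\deg f$. The ideal $(f,g)$ of~$\ZZ[T]$ contains a
nonzero integer, and $\f_{f(A)}(Q_f)=1$. Hence $\f_{g(A)}(Q_f)$ is not
torsion, and its height is at least~$\eta_1$.
Proposition~\ref{prop:operator}(b) and~\eqref{eqn:hhatnu} give
\[
  \hhat_\f(P)\gg\eta_1\bigl(\eta_1/h(P)\bigr)^{\kappa(f)}>0.
\]
This proves~(a). The point~$P$ is not torsion, so $\eta_1\le h(P)\le H$.
The first and last assertions of~(b) follow.

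\emph{The upper bound in \textup{(b)}.}
Choose a maximal factor~$f$ with $\kappa(f)=\kappa^+$, put
$w_f=\mu/f^{\ell+1}$, and choose $\alpha\in K^*$ of height~$\eta_1$.
Let~$g$ be given by Lemma~\ref{lem:minkowski} with $t=H/(C\eta_1)\ge1$, and
set
\[
  P=\alpha^{\bfw},\qquad \bfw=(gw_f)(A)\bfv_1 .
\]
Then $h(P)\ll t\eta_1=H/C$ with a constant independent of~$C$, so
$h(P)\le H$ if~$C$ is large enough. By~\eqref{eqn:Eg}
and~\eqref{eqn:tensor}, and because~$\bfv_1$ has annihilator~$\mu$,
\[
  \|E_\lambda L(P)\|\asymp\eta_1|g(\lambda)w_f(\lambda)|
  \qquad\text{for $\lambda\in\Lambda$.}
\]
This vanishes if $f(\lambda)\ne0$. If $f(\lambda)=0$, it is nonzero and
$\ll\eta_1t^{-\kappa^+}$. Hence
$0<\hhat_\f(P)\ll\eta_1(\eta_1/H)^{\kappa^+}$.

\emph{A reduction for \textup{(c)}.}
We may replace~$A$ by any fixed power~$A^k$. Indeed, this does not change
which orbits are dense, and by~\eqref{eqn:hhatnu} it changes~$\hhat_\f$ by
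a bounded factor. It preserves the sizes of the Jordan blocks and the
relation of being associates. The maximal factors are replaced by the
minimal polynomials of the numbers~$\lambda^k$ with $\lambda\in\Lambda$, so
the values $m(f)$ and~$m(A)$ are preserved. So is~$\kappa(f)$, because
$1/(1+\kappa(f))$ is the proportion of the embeddings of~$\QQ(\lambda)$
in~$\CC$ that send~$\lambda$ to a number of modulus~$\rho$.

We may therefore assume the hypotheses of Lemma~\ref{lem:dense}. The number
of summands in~\eqref{eqn:rcf} is then $m=m(A)$, and for a maximal
factor~$f$ we have
\begin{equation}
  \label{eqn:mf}
  (\mu/f)(A)\bfv_j\ne0\quad\Longleftrightarrow\quad
  f^{\ell+1}\mid\mu_j\quad\Longleftrightarrow\quad j\le m(f).
\end{equation}

\emph{The lower bound in \textup{(c)}.}
Let~$P$ have dense orbit, so that $\QQ[A]V(P)=\QQ^N$. The module~$\QQ^N$
needs~$m$ generators, so $\dim V(P)\ge m$, and $h(P)\ge\eta_m$
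by~\eqref{eqn:rank}. This is the last assertion of~(c).

Let~$f$ be maximal, let $g\in\ZZ[T]$ be nonzero of degree less
than~$\deg f$, and put $M=(g\mu/f)(A)$. By~\eqref{eqn:mf}, the
image~$M\QQ^N$ is a vector space of dimension~$m(f)$ over the field
$\QQ[T]/(f)$. It is spanned over that field by $MV(P)=V(\f_M(P))$. Hence
$\dim V(\f_M(P))\ge m(f)$, and~\eqref{eqn:rank} gives
$h(\f_M(P))\ge\eta_{m(f)}$. The lower bound now follows from
Proposition~\ref{prop:operator}(b) with $\eta=\eta_{m(f)}$.

\emph{The upper bound in \textup{(c)}.}
Choose $\alpha_1,\ldots,\alpha_m\in K^*$ successively, each of least height
subject to multiplicative independence. Then $h(\alpha_j)\le\eta_j$. Put
$t_j=H/(C\eta_j)\ge1$. For each~$j$, apply Lemma~\ref{lem:minkowski} with
$t=t_j$ to all of the maximal factors, and combine the results
by~\eqref{eqn:glue}. This gives a polynomial~$g_j$ prime to~$\mu$, of
bounded degree and with coefficients~$O(t_j)$, such that
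$|g_j(\lambda)|\ll t_j^{-\kappa(f)}$ at each dominant root~$\lambda$ of each
maximal factor~$f$. Let
\[
  P=\prod_{j=1}^m\alpha_j^{\bfw_j},\qquad \bfw_j=g_j(A)\bfv_j .
\]
The space~$V(P)$ is spanned by the~$\bfw_j$, and each~$g_j(A)$ is a unit
of~$\QQ[A]$. So the orbit of~$P$ is dense by Lemma~\ref{lem:dense}. Next,
$h(P)\ll\sum t_j\eta_j=mH/C$, so $h(P)\le H$ if~$C$ is large enough.
Finally, if~$\lambda$ is a dominant root of a maximal factor~$f$, then
\eqref{eqn:Eg}, \eqref{eqn:tensor} and~\eqref{eqn:mf} give
\[
  \|E_\lambda L(P)\|\ll\sum_{j\le m(f)}\eta_jt_j^{-\kappa(f)}
  \ll\eta_{m(f)}\left(\frac{\eta_{m(f)}}{H}\right)^{\kappa(f)}.
\]
In view of~\eqref{eqn:hhatnu}, this completes the proof.
\end{proof}

\section{Proof of Corollary~\ref{cor:degree} and
Theorem~\ref{thm:intro}}

For a number field~$K$ of degree~$D$, Dobrowolski's theorem~\cite{Dob}
gives
\begin{equation}
  \label{eqn:dob}
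  \eta_1(K)\gg D^{-1}(\log3D)^{-3}.
\end{equation}
Amoroso and David~\cite{AD} proved that multiplicatively independent
elements $\alpha_1,\ldots,\alpha_j$ of~$K^*$ satisfy
$\prod h(\alpha_i)\gg_j D^{-1}(\log3D)^{-c(j)}$ for some~$c(j)$. Hence
\begin{equation}
  \label{eqn:AD}
  \eta_j(K)\gg_j D^{-1/j}(\log3D)^{-c(j)/j}.
\end{equation}

\begin{proof}[Proof of Corollary~$\ref{cor:degree}$]
For~(a) and~(b), apply Theorem~\ref{thm:main} with $K=\QQ(P)$ and $H=h(P)$,
and use Remark~\ref{rem:rootsofunity}, \eqref{eqn:dob} and~\eqref{eqn:AD}.

(c) Take $K=\QQ$ and let $H\to\infty$. For $0\le\kappa<\kappa^\pm$, the
points supplied by Theorem~\ref{thm:main}(b,c) satisfy
$\hhat_\f(P)h(P)^\kappa\ll H^{\kappa-\kappa^\pm}\to0$. So the exponents
of~$h(P)$ are optimal.

Now let~$K$ be arbitrary, and let~$H$ be large in terms of~$K$. The maximum
in Theorem~\ref{thm:main}(c) is then attained by a factor with
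$\kappa(f)=\kappa^-$ and $m(f)=m^-$. Thus there are $K$-rational points,
with positive canonical height and with dense orbit respectively, such that
\begin{equation}
  \label{eqn:extremal}
  \hhat_\f(P)h(P)^{\kappa^+}\ll\eta_1(K)^{1+\kappa^+},\qquad
  \hhat_\f(P)h(P)^{\kappa^-}\ll\eta_{m^-}(K)^{1+\kappa^-}.
\end{equation}
The field generated by the positive $n$th roots of the first~$j$ primes has
degree at most~$n^j$, and its $j$th minimum is $O_j(1/n)$. Taking $j=1$ and
$j=m^-$ and letting $n\to\infty$ shows that the exponents of~$D$ are
optimal.

(d) Lehmer's conjecture asserts that $\eta_1(K)\gg1/[K:\QQ]$ for all~$K$. It
implies~(a) without the logarithm by Theorem~\ref{thm:main}(b). The converse
follows from the first inequality in~\eqref{eqn:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:intro}$]
Part~(a) follows from Theorem~\ref{thm:main} and~\eqref{eqn:dob}, since
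$\kappa^+\le N-1$ and $h(P)\ge\eta_1$. In~(b), the only maximal factor
is~$\mu$ itself, and $\kappa(\mu)=N/r-1$.
\end{proof}

\section{Equivariant self-maps of homogeneous spaces}
\label{sec:homog}

We refer to~\cite{Brion} for the structure theory of algebraic groups.
Let~$X$ be a homogeneous space of a connected algebraic group~$G$, both
defined over~$\Qbar$. The variety~$X$ is quasi-projective, and we fix an
immersion $X\subset\PP^M$. This gives a height~$h$ on~$X$, and we put
$h^+=1+h$. The \emph{degree} of a dominant map $\f:X\to X$ is the degree of
the pullback of~$\mathcal O(1)$ by~$\f$ to the normalization of a general
linear curve section of the closure of~$X$. We then
define~$\delta_\f$,~$\ell_\f$ and~$\hhat_\f$ as in the introduction. For
$\GG_m^N\subset\PP^N$ these are the quantities used so far.

\begin{definition}
A morphism $\f:X\to X$ is \emph{equivariant} if there is a surjective
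endomorphism~$\theta$ of~$G$ such that $\f(gx)=\theta(g)\f(x)$ for all
$g\in G$ and $x\in X$.
\end{definition}

For example, a surjective endomorphism of~$G$ followed by a translation is
an equivariant self-map of~$G$. Every dominant self-morphism of a
semiabelian variety has this form.

\begin{theorem}
\label{thm:homog}
Let $\f:X\to X$ be equivariant with $\delta_\f>1$. There are rational
numbers $0\le\kappa^-\le\kappa^+\le\dim X-1$, given
by~\eqref{eqn:kappahomog} below, and a constant~$c$, with the following
properties.
\begin{itemize}
\item[(a)]
The number~$\ell_\f$ is an integer, and
$\deg\f^n\asymp n^{\ell_\f}\delta_\f^n$. The function~$\hhat_\f$ is finite,
and it changes by a bounded factor if the upper limit
in~\eqref{eqn:defhhat} is replaced by a lower limit.
\item[(b)]
There is a morphism~$\sigma$ from~$X$ onto a semiabelian variety of positive
dimension such that $\hhat_\f(P)=0$ if and only if~$\sigma(P)$ is torsion.
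\item[(c)]
Let $P\in X(\Qbar)$ have degree~$D$. Then
\begin{align*}
  \hhat_\f(P)&\gg D^{-c}\,h^+(P)^{-\kappa^+}
    &&\text{if $\hhat_\f(P)>0$,}\\
  \hhat_\f(P)&\gg D^{-c}\,h^+(P)^{-\kappa^-}
    &&\text{if the orbit of $P$ is Zariski dense.}
\end{align*}
\item[(d)]
Suppose that~$\f$ is a group endomorphism of a semiabelian variety.
Then~$\kappa^+$ cannot be replaced in~\textup{(c)} by a smaller nonnegative
number. The same is true of~$\kappa^-$ if~$\f$ has a Zariski dense orbit.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:introhomog} is contained in~(a) and~(c). The next result
brings us back to projective space. It applies, for instance, to the
rational maps obtained by dividing an equivariant map by a finite group of
symmetries, whenever the quotient variety is rational.

\begin{corollary}
\label{cor:quotients}
Let $\Phi:\PP^N\dashrightarrow\PP^N$ be a dominant rational map over~$\Qbar$
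with $\delta_\Phi>1$. Suppose that there are an equivariant map $\f:X\to X$
and a closed irreducible subvariety $\Gamma\subset X\times\PP^N$, invariant
under $\f\times\Phi$, whose two projections are dominant and generically
finite. Then Conjecture~$\ref{conj:positive}$ holds for~$\Phi$.
\end{corollary}

Some hypothesis on the map is needed for a bound such as~(c).

\begin{example}
\label{ex:reset}
Let $\f(x,y)=(x+1,\,xy^2+1)$. Then $\deg\f^n=2^{n+1}-1$, so $\delta_\f=2$
and $\ell_\f=0$. Write $\f^n(1,1)=(n+1,y_n)$. We have $y_1=2$ and
$y_n^2\le y_{n+1}\le(n+2)y_n^2$, so $\log y_n\asymp2^n$ for $n\ge1$. Hence
$0<\hhat_\f(1,1)<\infty$. The orbit of~$(1,1)$ is Zariski dense,
because~$y_n$ grows faster than any power of~$n$. For $k\ge1$, the point
$P_k=(-k,0)$ satisfies $\f^{k+1}(P_k)=(1,1)$. So its orbit is dense, while
\[
  h(P_k)=\log k\qquad\text{and}\qquad
  \hhat_\f(P_k)=2^{-k-1}\hhat_\f(1,1).
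\]
\end{example}

\section{Proof of Theorem~\ref{thm:homog} and
Corollary~\ref{cor:quotients}}

We treat degrees and heights simultaneously. Let~$\Ccal$ be the
normalization of a very general linear curve section, over~$\CC$, of the
closure of~$X$, and let $\xi\in X(\CC(\Ccal))$ be the tautological point.
With the usual height on the function field~$\CC(\Ccal)$, we have
\begin{equation}
  \label{eqn:degasheight}
  \deg\f^n=h\bigl(\f^n(\xi)\bigr)\qquad\text{for all $n\ge0$.}
\end{equation}
A general curve section passes through two general points of~$X$.
Since~$\Qbar$ is countable, every nonconstant morphism on~$X$ defined
over~$\Qbar$ therefore remains nonconstant on~$\Ccal$.

In what follows, varieties are quasi-projective, possibly reducible, and
defined over~$\Qbar$. Until Step~4 below, points may be taken either
in~$\Qbar$ or in an algebraic closure of~$\CC(\Ccal)$. In both cases a
morphism $u:Y\to Z$ satisfies the standard estimate
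\begin{equation}
  \label{eqn:functorial}
  h^+(u(y))\ll h^+(y).
\end{equation}
In particular, a change of immersion alters~$h^+$ by a bounded factor.

\begin{lemma}
\label{lem:lift}
If $u:Y\to Z$ is surjective, then every point~$z$ of~$Z$ has a preimage~$y$
with $h^+(y)\ll h^+(z)$.
\end{lemma}
\begin{proof}
By Noetherian induction, it is enough to treat the points of some nonempty
open subset of~$Z$. Take the closure in~$Y$ of a closed point of the fiber
over a generic point of~$Z$. After shrinking, we obtain an affine locally
closed subvariety $Y^0\subset Y$ that is finite and surjective over an
affine open set $Z^0\subset Z$. The coordinates on~$Y^0$ satisfy monic
equations whose coefficients are regular on~$Z^0$. Hence
$h^+(y)\ll h^+(u(y))$ on~$Y^0$.
\end{proof}

\begin{definition}
Let $\delta>1$. An endomorphism~$\theta$ of an algebraic group~$F$ is
\emph{slower than~$\delta$} if there is a~$\beta$ with $1\le\beta<\delta$
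such that $h^+(\theta^n(g))\ll\beta^nh^+(g)$, uniformly in $n\ge0$ and
$g\in F$.
\end{definition}

Dividing by a slow group changes the canonical height by a bounded factor.

\begin{lemma}
\label{lem:slow}
Let $\pi:Y\to Z$ be a surjective morphism whose fibers are the orbits of an
algebraic group~$F$ acting on~$Y$. Let~$\f$ and~$\psi$ be self-morphisms
of~$Y$ and~$Z$ with $\pi\f=\psi\pi$. Suppose that $\f(gy)=\theta(g)\f(y)$
for an endomorphism~$\theta$ of~$F$ that is slower than~$\delta$. Then for
every $\ell\ge0$, uniformly in~$P$,
\[
  \limsup_{n\to\infty}\frac{h^+(\f^nP)}{n^\ell\delta^n}
  \ll\limsup_{n\to\infty}\frac{h^+(\psi^n\pi P)}{n^\ell\delta^n}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift}, the fiber through~$P$ contains a point~$Q$ with
$h^+(Q)\ll h^+(\pi P)\ll h^+(P)$. Applying the same lemma to the surjection
$F\times Y\to Y\times_ZY$, $(g,y)\mapsto(gy,y)$, we can write $P=gQ$ with
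$h^+(g)\ll h^+(P)$. Then $\f^mP=\theta^m(g)\f^m(Q)$, and
\eqref{eqn:functorial} gives
\[
  h^+(\f^mP)\le C\beta^mh^+(P)+C_m\,h^+(\pi P),
\]
where~$C$ is independent of~$m$. Choose $\beta<\gamma<\delta$, and fix~$m$
with $C\beta^m\le\gamma^m$. We iterate the last inequality,
using~\eqref{eqn:functorial} for the fewer than~$m$ remaining steps, to
obtain
\[
  h^+(\f^nP)\ll\gamma^nh^+(P)+\sum_{k=0}^n\gamma^{n-k}h^+(\psi^k\pi P).
\]
Divide by~$n^\ell\delta^n$ and use the convergence of
$\sum(\gamma/\delta)^j$.
\end{proof}

On a torus, $h^+\asymp1+\|\cdot\|$ for the norm used in
Section~\ref{sec:proofmain}, whose definition makes sense over function
fields too. On an abelian variety, $h^+\asymp1+\|\cdot\|^2$,
where~$\|\cdot\|^2$ is the N\'eron--Tate height of a symmetric ample line
bundle. We extend the latter to a positive semidefinite Hermitian form on
the group of points tensored with~$\CC$. In both cases an endomorphism acts
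as a bounded operator, by~\eqref{eqn:functorial} and homogeneity, and it has
a monic minimal polynomial $\mu\in\ZZ[T]$. By
Proposition~\ref{prop:operator}(a), a surjective endomorphism of a torus is
slower than~$\delta$ if $\rho(\mu)<\delta$, and one of an abelian variety is
slower than~$\delta$ if $\rho(\mu)^2<\delta$. For the zero group we put
$\mu=1$ and $\rho(\mu)=1$.

\begin{proof}[Proof of Theorem~$\ref{thm:homog}$]
\emph{Step 1: reduction to a semiabelian variety.}
Let~$U$ be the subgroup of~$G$ generated by the one-parameter unipotent
subgroups. It is closed, affine and normal, and $\theta(U)\subset U$. By
Chevalley's theorem,~$G/U$ is an extension of an abelian variety by a torus,
so it is semiabelian.

We claim that~$\theta|_U$ is slower than every $\delta>1$. Embed~$U$
in~$\mathrm{GL}_s$. By~\cite[Proposition~2.2]{Borel}, there are nilpotent
matrices $e_1,\ldots,e_k$ such that $(t_j)\mapsto\prod\exp(t_je_j)$ maps
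affine $k$-space onto~$U$. The map~$\theta^m$ sends this product to
$\prod\exp(t_j\,d\theta^m(e_j))$. The matrices $d\theta^m(e_j)$ are
nilpotent, so this is a polynomial in the~$t_j$ of degree at most~$ks$. By
Lemma~\ref{lem:lift}, it follows that
$h^+(\theta^m(g))\le Ch^+(g)+C_m$ with $C\ge2$ independent of~$m$.
Iterating gives $h^+(\theta^n(g))\ll_m C^{n/m}h^+(g)$, which proves the
claim.

Write $X=G/G_0$. The orbit space $S=U\backslash X=G/UG_0$ is a quotient
group of~$G/U$, so it is semiabelian. The map~$\f$ induces on~$S$ a map
$x\mapsto\psi(x)+a$, where~$\psi$ is the isogeny induced by~$\theta$. We
also write~$\psi$ for the endomorphisms that it induces on stable subgroups
and quotients.

\emph{Step 2: reduction to a product.}
Let~$\TT$ be the maximal torus of~$S$, and let $B=S/\TT$. Let~$\mu_\TT$
and~$\mu_B$ be the minimal polynomials of~$\psi$ on these groups, and put
\[
  \delta=\max\bigl\{\rho(\mu_\TT),\,\rho(\mu_B)^2\bigr\}.
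\]
Suppose that $\delta=1$. Applying Lemma~\ref{lem:slow} to the maps
$X\to S\to B\to\{0\}$ and using~\eqref{eqn:degasheight}, we would get
$\deg\f^n=o(\gamma^n)$ for every $\gamma>1$. This contradicts $\delta_\f>1$,
so $\delta>1$.

Write $\mu_\TT=\mu_\TT'\mu_\TT''$, where~$\mu_\TT''$ collects, with their
multiplicities, the irreducible factors~$f$ with $\rho(f)=\delta$. Likewise
write $\mu_B=\mu_B'\mu_B''$, where~$\mu_B''$ collects those with
$\rho(f)^2=\delta$. Put
\[
  \TT'=\mu_\TT''(\psi)\TT,\qquad B'=\mu_B''(\psi)B,\qquad
  Y_1=\TT/\TT',\qquad Y_2=B/B'.
\]
The groups~$\TT'$ and~$B'$ are killed by~$\mu_\TT'(\psi)$
and~$\mu_B'(\psi)$, so~$\psi$ is slower than~$\delta$ on both. The
groups~$Y_1$ and~$Y_2$ are killed by~$\mu_\TT''(\psi)$ and~$\mu_B''(\psi)$,
and they are not both zero.

Since $\rho(\mu_B)\le\sqrt\delta<\delta$, the polynomials~$\mu_B$
and~$\mu_\TT''$ are coprime. The endomorphism~$\mu_B(\psi)$ therefore
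maps~$S/\TT'$ into~$Y_1$ and restricts to an isogeny of~$Y_1$. Together with
the projection to~$B$, it defines an isogeny $S/\TT'\to Y_1\times B$ that
commutes with~$\psi$. We now have a chain of surjections
\[
  X\longrightarrow S\longrightarrow S/\TT'\longrightarrow Y_1\times B
  \longrightarrow Y_1\times Y_2 .
\]
They are the quotients by~$U$, by~$\TT'$, by a finite group, and by~$B'$, so
Lemma~\ref{lem:slow} applies to each of them.

On $Y_1\times Y_2$ the endomorphism $\psi-1$ is an isogeny, so the map
induced there by~$\f$ has a fixed point. After translating this point to the
origin, we obtain a surjective morphism
\[
  \pi=(\pi_1,\pi_2):X\longrightarrow Y_1\times Y_2
  \qquad\text{with}\qquad \pi\f=\psi\pi.
\]

\emph{Step 3: a formula for the growth of heights.}
The indices are chosen so that $h^+\asymp1+\|\cdot\|^i$ on~$Y_i$. For each
nonzero~$Y_i$, let~$\mu_i$ be the minimal polynomial of~$\psi$ on~$Y_i$, and
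let~$\nu_i$ be the corresponding function from
Proposition~\ref{prop:operator}. Then $\rho(\mu_i)^i=\delta$. Let~$\ell$ be
the largest of the integers~$i\,\ell(\mu_i)$, and let~$I$ be the set of
indices that attain it. We call $(i,f)$ a \emph{maximal pair} if $i\in I$
and~$f$ is a maximal factor of~$\mu_i$. Define
\begin{equation}
  \label{eqn:kappahomog}
  \kappa^-=\min_{(i,f)}\kappa(f),\qquad\kappa^+=\max_{(i,f)}\kappa(f),
\end{equation}
where $(i,f)$ runs over the maximal pairs.

We have $\kappa(f)\le\dim Y_i-1$. This is clear for $i=1$. For $i=2$, the
characteristic polynomial of~$\psi$ on~$H_1(Y_2,\QQ)$ has
degree~$2\dim Y_2$, and its real roots have even multiplicity. So either~$f$
has a real root and $\deg f\le\dim Y_2$, or else~$f$ has at least two
dominant roots and $\deg f\le2\dim Y_2$.

Proposition~\ref{prop:operator}(a) describes the growth of heights on
$Y_1\times Y_2$. We transfer it to~$X$ using~\eqref{eqn:functorial} for the
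lower bound and Lemma~\ref{lem:slow} for the upper bound. The result is
\begin{equation}
  \label{eqn:growthX}
  \liminf_{n\to\infty}\frac{h(\f^nP)}{n^\ell\delta^n}
  \asymp\limsup_{n\to\infty}\frac{h(\f^nP)}{n^\ell\delta^n}
  \asymp\max_{i\in I}\nu_i(\pi_iP)^i .
\end{equation}

\emph{Step 4: proof of \textup{(a)}, \textup{(b)} and \textup{(c)}.}
For a maximal pair $(i,f)$, put
\[
  \sigma_{i,f}=(\mu_i/f)(\psi)\circ\pi_i:X\longrightarrow Y_i.
\]
Throughout this step,~$g$ denotes a nonzero integer polynomial of degree
less than~$\deg f$.

The morphism $g(\psi)\sigma_{i,f}$ is nonconstant, because~$\mu_i$ does not
divide~$g\mu_i/f$. Its value at~$\xi$ is thus a nonconstant point of
$Y_i(\CC(\Ccal))$. Such a point has seminorm at least~$1$,
since~$\|\cdot\|^i$ is a number of zeros and poles when $i=1$, and the
degree on~$\Ccal$ of the pullback of an ample line bundle when $i=2$.
Proposition~\ref{prop:operator}(b) gives $\nu_i(\pi_i\xi)>0$. So
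\eqref{eqn:degasheight} and~\eqref{eqn:growthX} show that
$\deg\f^n\asymp n^\ell\delta^n$. Hence $\delta_\f=\delta$ and
$\ell_\f=\ell$, and the rest of~(a) follows from~\eqref{eqn:growthX}.

Now let $P\in X(\Qbar)$ have degree~$D$. If all of the
points~$\sigma_{i,f}(P)$ are torsion, then $\nu_i(\pi_iP)=0$ for $i\in I$,
so $\hhat_\f(P)=0$. Suppose that some~$\sigma_{i,f}(P)$ is not torsion. It
is killed by~$f(\psi)$, and the ideal $(f,g)$ contains a nonzero integer, so
$g(\psi)\sigma_{i,f}(P)$ is not torsion either. This point has
degree~$O(D)$, since~$\pi$ and~$\psi$ are defined over a fixed number field.

On a fixed torus or abelian variety, a nontorsion point of degree~$O(D)$ has
$\|\cdot\|\gg D^{-c_0}$ for some constant~$c_0$. For tori this follows
from~\eqref{eqn:dob}, and for abelian varieties it is a theorem of
Masser~\cite{Masser}. Proposition~\ref{prop:operator}(b) therefore gives
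\[
  \nu_i(\pi_iP)\,\|\pi_iP\|^{\kappa(f)}\gg D^{-c_0(1+\kappa(f))}.
\]
We raise this to the $i$th power and use $\|\pi_iP\|^i\ll h^+(P)$
and~\eqref{eqn:growthX} to obtain
\begin{equation}
  \label{eqn:lowerX}
  \hhat_\f(P)\gg D^{-c}\,h^+(P)^{-\kappa(f)} .
\end{equation}
This proves the first estimate in~(c). It also proves~(b), with~$\sigma$ the
product of the maps~$\sigma_{i,f}$. Indeed, $\sigma$ is~$\pi$ followed by a
nonzero homomorphism, so its image is a semiabelian variety of positive
dimension.

If~$\sigma_{i,f}(P)$ is torsion of order~$e$, then the whole orbit of~$P$
lies in the proper closed set $\{e\sigma_{i,f}=0\}$. So for a dense orbit,
\eqref{eqn:lowerX} holds for every maximal pair. This gives the second
estimate in~(c).

\emph{Step 5: proof of \textup{(d)}.}
Here we may take $X=S$ and $\f=\psi$, and~$\pi$ is a homomorphism. The
polynomial $\mu=\mu_\TT\mu_B$ kills~$\f$. We define~$w_f$ with respect
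to~$\mu$, as in~\eqref{eqn:glue}. A polynomial~$f$ belongs to at most one
maximal pair, since $\rho(f)^i=\delta$. Given $H\ge1$ and a maximal pair
$(i,f)$, let~$g_f$ be supplied by Lemma~\ref{lem:minkowski} with
$t=H^{1/i}$. Fix a point~$P$, allow the implied constants to depend on it,
and put
\[
  P_f=g_f(\f)w_f(\f)P .
\]
This is an integer combination of finitely many fixed points
$\f^jw_f(\f)P$, with coefficients~$O(H^{1/i})$.

We claim that $h^+(P_f)\ll H$. If $i=1$, then~$\mu_B$ divides~$w_f$, so the
points $\f^jw_f(\f)P$ lie in the torus~$\TT$, where the height grows at most
linearly in the coefficients. If $i=2$, we use the fact that on any
commutative algebraic group, the height of an integer combination of fixed
points grows at most quadratically in the coefficients~\cite{Serre}.

Take $(i,f)$ with $\kappa(f)=\kappa^+$, and take~$P$ with~$\sigma_{i,f}(P)$
not torsion. As $g_fw_f$ is prime to~$f$, the point $\sigma_{i,f}(P_f)$ is
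not torsion. The polynomial~$w_f$ vanishes at the roots of the factors in
all other maximal pairs. So~(b), \eqref{eqn:Eg} and~\eqref{eqn:growthX} give
$0<\hhat_\f(P_f)\ll H^{-\kappa^+}$.

Next let~$P$ have dense orbit, and combine all of the~$g_f$ into a
polynomial~$g$ by~\eqref{eqn:glue}. Then~$g(\f)$ is an isogeny that commutes
with~$\f$, so $g(\f)P$ has dense orbit. This point is the sum of the~$P_f$
and a point independent of~$H$, so its height is~$O(H)$. By~\eqref{eqn:Eg}
and~\eqref{eqn:growthX}, its canonical height is $O(H^{-\kappa^-})$.

In both cases the points are defined over a number field independent
of~$H$. Letting $H\to\infty$ proves~(d).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:quotients}$]
Let~$\Psi$ be the dominant rational self-map induced by $\f\times\Phi$ on
the normalization of the closure of~$\Gamma$ in $\PP^M\times\PP^N$. The two
hyperplane classes pull back to big and nef classes on this variety. By the
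projection formula, the degrees of~$\Psi^n$ with respect to them are
constant multiples of $\deg\f^n$ and $\deg\Phi^n$. Degrees with respect to
two big and nef classes agree up to a factor that is independent of the
map~\cite[Theorem~1]{Dang}. Hence $\deg\Phi^n\asymp\deg\f^n$, so
$\delta_\Phi=\delta_\f$ and $\ell_\Phi=\ell_\f$.

Let~$P$ have a well-defined and Zariski dense $\Phi$-orbit. After
replacing~$P$ by an iterate, we can find $Q\in X(\Qbar)$ with
$(Q,P)\in\Gamma$. The points $(\f^nQ,\Phi^nP)$ lie in~$\Gamma$, and they are
dense there because $\dim\Gamma=N$. So~$Q$ has a dense orbit. Moreover, for
infinitely many~$n$ these points lie in a fixed affine open subset
of~$\Gamma$ that is finite over an open subset of~$\PP^N$. For those~$n$ we
have $h^+(\f^nQ)\ll h^+(\Phi^nP)$, as in the proof of
Lemma~\ref{lem:lift}. By Theorem~\ref{thm:homog}(a,c), the lower limit of
$h(\f^nQ)/(n^{\ell_\f}\delta_\f^n)$ is positive. Therefore
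$\hhat_\Phi(P)>0$.
\end{proof}

\end{document}
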